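\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Continuation across hyperplanes]{Vector partition functions and continuation across hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decomposition and localization theorems of De Concini, Procesi and Vergne for the space $\mathcal F(X)$. A function in $\mathcal F(X)$ satisfies a linear recurrence on each side of a rational hyperplane, so it can be continued from one side to the other. This continuation preserves the cocircuit equations which the function already satisfies. Continuing once across each hyperplane, in any order, produces the quasi--polynomial attached to a tope. The decomposition of $\mathcal F(X)$ is a telescoping sum of continuations, and the quasi--polynomiality of the partition function on $\mathfrak c-B(X)$, for a big cell $\mathfrak c$, needs no wall crossing formula.
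\end{abstract}
\maketitle

\section{Introduction}

Let us fix the setting. Let $\Gamma$ be a lattice, $V=\Gamma\otimes\mathbb R$, and let $X$ be a finite list of non zero vectors of $\Gamma$ which spans $V$. Its {\it zonotope} is $B(X):=\sum_{a\in X}[0,1]a$. When the cone $C(X)$ generated by $X$ is pointed, the {\it partition function} $\mathcal P_X(\gamma)$ is the number of solutions of $\gamma=\sum_{a\in X}k_aa$ in integers $k_a\geq0$.

The spans of the sublists of $X$ are the {\it rational subspaces}; they form a finite set $S_X$. Removing the rational hyperplanes from $V$ leaves connected components called {\it topes}. Removing only the cones $C(Y)$ of the non spanning sublists $Y$ leaves components called {\it big cells}. A function on $\Gamma$ is a {\it quasi--polynomial} if, for some $N\geq 1$, it is polynomial on every coset of $N\Gamma$. By work of Dahmen--Micchelli \cite{DM}, Sturmfels \cite{St} and Szenes--Vergne \cite{SV}, the function $\mathcal P_X$ agrees with a quasi--polynomial on $\mathfrak c-B(X)$ for each big cell $\mathfrak c$. The proof in \cite{SV} uses residues. Berline--Vergne \cite{BV} treat the sets $\tau-B(X)$, for $\tau$ a tope, through the Brianchon--Gram decomposition.

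De Concini, Procesi and Vergne \cite{DPV} derived this result from difference equations alone. Put
$$\nabla_af(\gamma):=f(\gamma)-f(\gamma-a),\qquad \nabla_Y:=\prod_{a\in Y}\nabla_a,\qquad D_r:=\nabla_{X\setminus r}\quad(r\in S_X).$$
They enlarge the Dahmen--Micchelli space
$$DM(X):=\{f\mid D_rf=0\text{ for all }r\in S_X,\ r\neq V\}$$
to the space
$$\mathcal F(X):=\{f\mid D_rf\text{ is supported on }r\text{ for all }r\in S_X\},$$
which contains $\mathcal P_X$. Their main result, Theorems 3.8 and 3.18 of \cite{DPV}, splits $\mathcal F(X)$ into copies of the spaces $DM(X\cap r)$. It further says that, for suitable choices, a function agrees on $\tau-B(X)$ with its component in $DM(X)$. This is Theorem \ref{main} below.

The proof in \cite{DPV} computes the action of each $D_t$ on certain convolutions, splits a filtration of $\mathcal F(X)$, and then locates the polyhedra which support the components. Big cells are reached afterwards through a wall crossing formula.

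We go in the opposite direction and construct the quasi--polynomial first. Given $f\in\mathcal F(X)$ and a rational hyperplane $H$, keep $f$ on one side of $H$ and continue it by the recurrence $D_Hg=0$. The point is that {\it no equation $D_tf=0$ is lost in this process} (Proposition \ref{perm}). The hyperplanes can therefore be treated one after another, in any order, with no induction on dimension (Theorem \ref{tope}). The uniqueness of the solution of a recurrence takes the place of the convolution identities. The study of the supporting polyhedra becomes unnecessary, and so does wall crossing in the passage to big cells (Theorem \ref{cell}).

The statements and the special functions of \S\ref{special} come from \cite{DPV}, which was inspired by work of Paradan. The triangularity which makes the sum direct is also theirs, and our continuation operators are complementary to their projectors (Remark \ref{compare}). Determining solutions of these difference equations from initial data goes back to \cite{DM}; see also \cite{Jia}. All that we use is proved below.

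\section{Difference equations}

\subsection{Notations}
Functions are defined on $\Gamma$ and take values in $\mathbb Z$. The proofs are the same for $\mathbb Q$, $\mathbb R$ or $\mathbb C$. An equality holds {\it on} $S\subset V$ if it holds on $S\cap\Gamma$. An {\it open cone} is an open set stable under positive dilations. The letters $r,t$ always denote rational subspaces.

Writing $a_Z:=\sum_{a\in Z}a$, we have
\begin{equation}\label{expand}
\nabla_Yf(\gamma)=\sum_{Z\subset Y}(-1)^{|Z|}f(\gamma-a_Z).
\end{equation}
Since $a_Z\in B(X)$ for $Z\subset X$, it follows that
\begin{equation}\label{local}
f=g\text{ on }S-B(X)\quad\Longrightarrow\quad D_tf=D_tg\text{ on }S.
\end{equation}
Grouping the vectors of $X$ outside $r\cap t$ in two ways gives
\begin{equation}\label{swap}
\nabla_{(X\cap t)\setminus r}\,D_t=\nabla_{(X\cap r)\setminus t}\,D_r.
\end{equation}
In particular $D_t=\nabla_{(X\cap r)\setminus t}D_r$ when $t\subset r$. So $DM(X)$ is already defined by the equations attached to hyperplanes.

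Functions on $\Gamma\cap r$ are extended by zero to $\Gamma$. For $f\in\mathcal F(X)$, the same special case of \eqref{swap} shows that $D_rf\in\mathcal F(X\cap r)$, and that
\begin{equation}\label{minimal}
D_tf=0\text{ for all }t\subsetneq r\quad\Longrightarrow\quad D_rf\in DM(X\cap r).
\end{equation}

\subsection{Two uniqueness properties}
The first one is standard (cf. \cite{DM}, \cite{DP}).

\begin{lemma}\label{quasi}
Every $q\in DM(X)$ is a quasi--polynomial. If $q$ vanishes on a non empty open cone, then $q=0$.
\end{lemma}
\begin{proof}
Choose $N$ so that $N\Gamma$ lies in the lattice generated by each basis extracted from $X$. In the ring $\mathbb Z[\Gamma]$ of translation operators, let $J$ be the ideal generated by the $D_r$, $r\neq V$. If a prime ideal $\mathfrak p$ contains $J$, the vectors $a\in X$ with $\nabla_a\in\mathfrak p$ are contained in no proper $r$, so they include a basis. Hence $\nabla_{N\gamma}\in\mathfrak p$ for all $\gamma\in\Gamma$. Thus a power of each $\nabla_{N\gamma}$ lies in $J$ and kills $q$, and $q$ is polynomial on the cosets of $N\Gamma$. A non empty open cone contains arbitrarily large boxes of each coset, which gives the second claim.
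\end{proof}

\begin{lemma}\label{unique}
Let $u\in V^*$ be non zero on each vector of a list $Y\subset X$, and let $L\subset\Gamma$ be stable under translation by $\pm a$ for $a\in Y$. If $\nabla_Yh=0$ on $L$, and $h=0$ on $L\cap\{u<c\}$ for some $c\in\mathbb R$, then $h=0$ on $L$.
\end{lemma}
\begin{proof}
This is clear for $Y$ empty. If $Y=[a,Y']$, the function $\nabla_{Y'}h$ is constant on each progression $\gamma+\mathbb Za\subset L$, and it vanishes at the end where $u\to-\infty$. So $\nabla_{Y'}h=0$ on $L$, and we conclude by induction.
\end{proof}

\subsection{The functions $\mathcal P^F_{X\setminus r}$}\label{special}
A form $u\in V^*$ is {\it regular for $r$} if it vanishes on $r$ and on no vector of $X\setminus r$. A {\it regular face} for $r$ is a connected component $F$ of the set of such forms. Take any $u\in F$ and define
$$\sum_{\gamma\in\Gamma}\mathcal P^F_{X\setminus r}(\gamma)e^\gamma:=\prod_{a\in X,\ u(a)>0}\Big(\sum_{k\geq0}e^{ka}\Big)\prod_{a\in X,\ u(a)<0}\Big(-\sum_{k\geq1}e^{-ka}\Big).$$
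The factor indexed by $a$ is an inverse of $1-e^a$. In the expanded product, $u$ is non negative on all exponents, and it stays below a given bound for only finitely many terms. So, for $q$ supported on $r$, the convolution $h=\mathcal P^F_{X\setminus r}*q$ is defined and satisfies
\begin{equation}\label{char}
D_rh=q,\qquad h=0\text{ on }\{u<0\}.
\end{equation}
By Lemma \ref{unique} these two properties characterize $h$, and we shall use nothing else about it. For $r=V$ we have $u=0$ and $h=q$.

\section{The space $\mathcal F(X)$}

\subsection{Continuation}
Let $f\in\mathcal F(X)$, and let $u$ be regular for a proper rational subspace $r$.

\begin{lemma}\label{cont}
There is a unique function $g$ such that
$$D_rg=0,\qquad g=f\text{ on }\{u<0\}-B(X).$$
We denote it by $E_uf$.
\end{lemma}
\begin{proof}
Let $b$ be the sum of the vectors of $X$ on which $u$ is negative. It minimizes $u$ on $B(X)$, so the second condition prescribes $g(\gamma-b)$ exactly when $u(\gamma)<0$. For these $\gamma$ the equation $D_rg(\gamma)=0$ holds by \eqref{local}, since $D_rf$ is supported on $r$.

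Let $\varepsilon:=\min_{a\in X\setminus r}|u(a)|$. By \eqref{expand}, $D_rg(\gamma)$ is $\pm g(\gamma-b)$ plus a combination of values of $g$ at points where $u\leq u(\gamma-b)-\varepsilon$. The remaining equations therefore define $g(\gamma-b)$, first for $0\leq u(\gamma)<\varepsilon$, then for $\varepsilon\leq u(\gamma)<2\varepsilon$, and so on.
\end{proof}

\begin{proposition}\label{perm}
The function $E_uf$ lies in $\mathcal F(X)$. If $D_tf=0$, then $D_tE_uf=0$.
\end{proposition}
\begin{proof}
For any $t$, put $h:=D_tE_uf$ and $Y:=(X\cap t)\setminus r$. Then $\nabla_Yh=0$ by \eqref{swap}, and $h=D_tf$ on $\{u<0\}$ by \eqref{local}. Apply Lemma \ref{unique}, with $L=\Gamma\setminus t$ for the first claim and $L=\Gamma$ for the second.
\end{proof}

\begin{theorem}\label{tope}
Let $\tau$ be a tope. Let $u_1,\dots,u_n$ be equations of all the rational hyperplanes, negative on $\tau$ and listed in any order. For $f\in\mathcal F(X)$, the function
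$$f^\tau:=E_{u_n}\cdots E_{u_1}f$$
is the unique element of $DM(X)$ which agrees with $f$ on $\tau-B(X)$.
\end{theorem}
\begin{proof}
Each step imposes the equation of one hyperplane, and the later steps preserve it by Proposition \ref{perm}. No step changes the values on $\tau-B(X)$, because $\tau\subset\{u_i<0\}$. Uniqueness is Lemma \ref{quasi}.
\end{proof}

\begin{example}
Take $X=[(1,0),(0,1),(1,1)]$, $\tau=\{v_1>v_2>0\}$ and $f=\mathcal P_X$. So $f(n_1,n_2)$ is $\min(n_1,n_2)+1$ on the positive quadrant and $0$ elsewhere. Continuation across the diagonal keeps the values for $n_2\leq n_1$ and gives $\max(n_2+1,0)$. Continuation across $v_2=0$ keeps the values for $n_2\geq-1$ and gives $n_2+1$. The third step changes nothing, and $f^\tau=n_2+1$.
\end{example}

\subsection{The main theorem}
Fix a regular face $F_r$ for each $r\in S_X$. As in \cite{DPV}, this collection is called {\it non--positive} on a tope $\tau$ if, for each $r\neq V$, some $u\in F_r$ is negative at some point of $\tau$.

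\begin{theorem}[De Concini--Procesi--Vergne]\label{main}
\quad

i) For any collection of regular faces,
$$\mathcal F(X)=\bigoplus_{r\in S_X}\mathcal P^{F_r}_{X\setminus r}*DM(X\cap r).$$

ii) Let $f=\sum_rf_r$ be the resulting decomposition of $f\in\mathcal F(X)$. If the collection is non--positive on $\tau$, then each $f_r$ with $r\neq V$ vanishes on $\tau-B(X)$. Hence $f$ agrees there with the quasi--polynomial $f_V\in DM(X)$.
\end{theorem}
\begin{proof}
{\it i) The summands lie in $\mathcal F(X)$.} Let $q\in DM(X\cap r)$, $u\in F_r$ and $h=\mathcal P^{F_r}_{X\setminus r}*q$. By \eqref{char} and \eqref{swap}, the function $D_th$ vanishes on some half space $\{u<c\}$, and
$$\nabla_{(X\cap t)\setminus r}\,D_th=\nabla_{(X\cap r)\setminus t}\,q.$$
If $r\subset t$, the right side is $q$, which vanishes on $\Gamma\setminus t$. Otherwise $X\cap r\cap t$ spans a proper subspace of $r$, and the right side vanishes on $\Gamma$. By Lemma \ref{unique}, $D_th$ vanishes on the same set. Thus $h\in\mathcal F(X)$, and
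\begin{equation}\label{triang}
D_th=0\quad\text{unless }r\subset t.
\end{equation}

{\it The sum is direct.} Suppose that $\sum_r\mathcal P^{F_r}_{X\setminus r}*q_r=0$ and that $t$ is minimal with $q_t\neq0$. Applying $D_t$ and using \eqref{triang} gives $q_t=0$, a contradiction.

{\it The summands span.} List the proper rational subspaces $r_1,\dots,r_m$ by non decreasing dimension, and pick $u_k\in F_{r_k}$. Given $f\in\mathcal F(X)$, set $g_0:=f$ and $g_k:=E_{u_k}g_{k-1}$. By Proposition \ref{perm}, $g_k$ lies in $\mathcal F(X)$ and is killed by $D_{r_1},\dots,D_{r_k}$. So $g_m\in DM(X)$, and $q_k:=D_{r_k}g_{k-1}$ lies in $DM(X\cap r_k)$ by \eqref{minimal}. The difference $g_{k-1}-g_k$ satisfies \eqref{char} for $r_k,u_k,q_k$. Therefore
$$f=g_m+\sum_{k=1}^m(g_{k-1}-g_k)=g_m+\sum_{k=1}^m\mathcal P^{F_{r_k}}_{X\setminus r_k}*q_k.$$

{\it ii)} Let $r\neq V$, and choose $u\in F_r$ for which the open cone $\tau\cap\{u<0\}$ is not empty. The function $f_r\in\mathcal F(X)$ vanishes on this cone by \eqref{char}, hence so does $(f_r)^\tau$. By Lemma \ref{quasi} we get $(f_r)^\tau=0$, and so $f_r=0$ on $\tau-B(X)$ by Theorem \ref{tope}.
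\end{proof}

\begin{remark}\label{compare}
For $u$ in a regular face $F$ for $r\neq V$, the characterization \eqref{char} gives
\begin{equation}\label{proj}
E_uf=f-\mathcal P^F_{X\setminus r}*D_rf.
\end{equation}
So $\Pi_u:=1-E_u$ is the projector of \cite[\S3.5]{DPV}. In \cite[Proposition 3.11]{DPV} the projectors of all proper rational subspaces are combined, one dimension at a time, to reach $DM(X)$. Proposition \ref{perm} is what lets us use hyperplanes only, in any order. It implies $\Pi_v\Pi_u\Pi_v=\Pi_v\Pi_u$, a relation familiar from the semigroup of faces of a hyperplane arrangement \cite{Br}.
\end{remark}

\subsection{Big cells}\label{big}
The construction of Theorem \ref{tope} can be started from any point $y\in V$. Take equations $u_1,\dots,u_k$, negative at $y$, of the rational hyperplanes which do not contain $y$. For $f\in\mathcal F(X)$ put
$$\Omega_y:=\bigcap_{i=1}^k\{u_i<0\},\qquad g_y:=E_{u_k}\cdots E_{u_1}f\in\mathcal F(X).$$
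A proper rational subspace $t$ is an intersection of rational hyperplanes, as one sees by completing a basis of $t$ inside $X$. So if $y\notin t$, then $t$ lies in one of our $k$ hyperplanes. Arguing as in Theorem \ref{tope}, we obtain
\begin{equation}\label{star}
g_y=f\text{ on }\Omega_y-B(X),\qquad D_tg_y=0\text{ if }y\notin t.
\end{equation}

\begin{theorem}\label{cell}
Let $f\in\mathcal F(X)$, and let $\Omega$ be a connected open cone on which $D_tf$ vanishes for all $t\neq V$. Then $f$ agrees on $\Omega-B(X)$ with an element of $DM(X)$.

In particular, if $C(X)$ is pointed and $\mathfrak c$ is a big cell, then $\mathcal P_X$ agrees on $\mathfrak c-B(X)$ with an element of $DM(X)$.
\end{theorem}
\begin{proof}
Let $y\in\Omega$, and suppose that $t\neq V$ is minimal with $D_tg_y\neq0$. Then $y\in t$ by \eqref{star}, and $D_tg_y\in DM(X\cap t)$ by \eqref{minimal}. By \eqref{local} we have $D_tg_y=D_tf=0$ on $\Omega\cap\Omega_y\cap t$, an open cone of $t$ containing $y$. This contradicts Lemma \ref{quasi} for $X\cap t$. Hence $g_y\in DM(X)$.

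If $z\in\Omega\cap\Omega_y$, then $g_y$ and $g_z$ agree on $\Omega_y\cap\Omega_z$, so they are equal by Lemma \ref{quasi}. Thus $y\mapsto g_y$ is locally constant on $\Omega$, hence constant. Its value agrees with $f$ on $y-B(X)$ for every $y\in\Omega$.

Finally, cancelling geometric series gives $D_t\mathcal P_X=\mathcal P_{X\cap t}$. This function is supported on $C(X\cap t)$, which lies in $t$ and misses $\mathfrak c$ when $t\neq V$.
\end{proof}

\subsection{Two formulae of Paradan}
We close by recovering Theorems 3.28 and 3.23 of \cite{DPV}. For $f=\mathcal P_X$ both are due to Paradan; see \cite{Pa} for the first. Since $D_rf\in\mathcal F(X\cap r)$, Theorem \ref{tope} defines $(D_rf)^\sigma\in DM(X\cap r)$ for each tope $\sigma$ of $X\cap r$.

\begin{theorem}
Let $\tau_1,\tau_2$ be topes such that $\overline\tau_1\cap\overline\tau_2$ spans a hyperplane $H$. Let $\sigma$ be the tope of $X\cap H$ whose closure contains $\overline\tau_1\cap\overline\tau_2$, and let $F$ be the regular face for $H$ which is positive on $\tau_1$. For $f\in\mathcal F(X)$,
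$$f^{\tau_1}-f^{\tau_2}=\big(\mathcal P^{F}_{X\setminus H}-\mathcal P^{-F}_{X\setminus H}\big)*(D_Hf)^\sigma.$$
\end{theorem}
\begin{proof}
Choose $y\in\overline\tau_1\cap\overline\tau_2$ lying on no rational hyperplane other than $H$. Then $y$ lies in no $t\subsetneq H$, so $y\in\sigma$. By \eqref{star}, \eqref{minimal} and \eqref{local}, the function $D_Hg_y$ lies in $DM(X\cap H)$ and agrees with $D_Hf$ on $\Omega_y$. By Lemma \ref{quasi} it equals $(D_Hf)^\sigma$.

Now apply Theorem \ref{tope} with $H$ in last position. For $u\in F$ it gives $f^{\tau_1}=E_{-u}g_y$ and $f^{\tau_2}=E_ug_y$. Subtract, using \eqref{proj}.
\end{proof}

Identify $V^*$ with $V$ by a scalar product, and let $p_r$ be the orthogonal projection onto $r$.

\begin{theorem}
Let $\beta\in V$ be such that, for every $r$, the point $p_r\beta$ lies in a tope $\sigma_r$ of $X\cap r$, and $u_r:=p_r\beta-\beta$ lies in a regular face $F_r$ for $r$. For $f\in\mathcal F(X)$,
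$$f=\sum_{r\in S_X}\mathcal P^{F_r}_{X\setminus r}*(D_rf)^{\sigma_r}.$$
\end{theorem}
\begin{proof}
Write $f=\sum_rf_r$ with $f_r=\mathcal P^{F_r}_{X\setminus r}*q_r$, using the forms $u_r$ in the proof of Theorem \ref{main}. By \eqref{triang},
$$D_tf=q_t+\sum_{r\subsetneq t}D_tf_r.$$
Let $r\subsetneq t$. Then $f_r$ has the form $g-E_{u_r}g$, so $D_tf_r=0$ on $\{u_r<0\}$ by \eqref{local}. Moreover $u_r(p_t\beta)=\|p_r\beta\|^2-\|p_t\beta\|^2<0$, because $p_t\beta\notin r$. Hence $D_tf=q_t$ on an open cone containing $p_t\beta$, and $q_t=(D_tf)^{\sigma_t}$ by Lemma \ref{quasi}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BV} N. Berline, M. Vergne, {\it Analytic continuation of a parametric polytope and wall-crossing}, arXiv:1104.1885.

\bibitem{Br} K. S. Brown, {\it Semigroups, rings, and Markov chains}, J. Theoret. Probab. 13 (2000), 871--938.

\bibitem{DM} W. Dahmen, C. A. Micchelli, {\it The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988), 509--532.

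\bibitem{DP} C. De Concini, C. Procesi, {\it Topics in hyperplane arrangements, polytopes and box-splines}, Universitext, Springer, 2010.

\bibitem{DPV} C. De Concini, C. Procesi, M. Vergne, {\it Vector partition functions and generalized Dahmen--Micchelli spaces}, arXiv:0805.2907. Statement numbers refer to the arXiv text.

\bibitem{Jia} R.-Q. Jia, {\it Multivariate discrete splines and linear Diophantine equations}, Trans. Amer. Math. Soc. 340 (1993), 179--198.

\bibitem{Pa} P.-E. Paradan, {\it Jump formulas in Hamiltonian geometry}, arXiv:math/0411306.

\bibitem{St} B. Sturmfels, {\it On vector partition functions}, J. Combin. Theory Ser. A 72 (1995), 302--309.

\bibitem{SV} A. Szenes, M. Vergne, {\it Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342.

\end{thebibliography}

\end{document}
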